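\documentclass[aps,pra,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\bl}{\boldsymbol{\ell}}

\begin{document}

\title{Quantum non-Gaussianity witnesses with optimal loss tolerance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how much loss a pure non-Gaussian state can suffer before it becomes a convex mixture of Gaussian states. We extend the witnesses based on $s$-parametrized quasiprobabilities to positive $s$. The new witnesses involve finitely many photon-number probabilities, need no energy constraint, and hold for any number of modes. We prove that they detect every pure non-Gaussian state after any loss $\epsilon<\min\{1,R/2\}$, where $R$ is the radius of convergence of the photon-number generating function of the input. No criterion can improve on this bound: Gottesman-Kitaev-Preskill stabilizer states damped by $e^{-\beta\hat n}$ have $R=e^{2\beta}$, and they become exact mixtures of Gaussian states as soon as $\epsilon\geq e^{2\beta}/2$. In particular, pure loss can destroy the quantum non-Gaussianity of a pure state at nonzero transmission. We also find the corresponding sharp threshold for single-mode Gaussian channels with arbitrary gain and noise.
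\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Negativity of the Wigner function separates Gaussian from non-Gaussian pure states \cite{Hudson,Soto}, but it is fragile. A pure non-Gaussian state keeps it for every loss $\epsilon<1/2$ \cite{Lutkenhaus,Nugmanov}, and no state keeps it for $\epsilon\geq1/2$. A weaker property, which can outlast negativity, is \emph{quantum non-Gaussianity} (QNG): the impossibility of writing a state as a mixture of Gaussian states.

Filip and Mi\v{s}ta gave a QNG witness based on photon-number probabilities, which detects a single photon after arbitrary loss \cite{Filip}. Genoni \emph{et al.} bounded the Wigner function of Gaussian mixtures in terms of the mean photon number \cite{Genoni}. Hughes \emph{et al.} extended this bound to the quasiprobabilities with $s<0$ \cite{Hughes}. They evaluated the tolerated loss numerically for Fock, photon-added coherent (PAC) and photon-subtracted squeezed (PSS) states, and often found an improvement. Later criteria use multiphoton coincidences \cite{Straka18}, vacuum probabilities after attenuation \cite{Fiurasek}, filtered quasiprobabilities \cite{Kuhn}, several phase-space points \cite{Park,Hahn}, intensity moments \cite{Racz} and interference of several copies \cite{Dai}. The attenuation up to which QNG can be witnessed has been measured as a figure of merit \cite{Straka14}.

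These works give sufficient conditions for QNG, whose loss tolerance is assessed for particular families of states. When a witness fails, one does not learn whether the state has become a Gaussian mixture. To our knowledge, no guarantee for general pure states beyond $\epsilon=1/2$ has been given, and no pure non-Gaussian state has been shown to lose its QNG under pure loss with $\epsilon<1$.

Here we provide both, with matching thresholds. We construct witnesses from truncated quasiprobabilities with any $s\in(-1,1)$. They detect every pure non-Gaussian state for $\epsilon<\min\{1,R/2\}$, where $R^{-1}=\limsup_n p_n^{1/n}$ is the decay rate of the input photon-number distribution. For each $1<R<2$ we then exhibit states that are Gaussian mixtures for all $\epsilon\geq R/2$. They are finite-energy Gottesman-Kitaev-Preskill (GKP) states \cite{GKP}. The witnesses are thus optimal among all criteria in the worst case over inputs with a given $R$, and for these GKP states they are necessary and sufficient.

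Section \ref{sec:qng} fixes the notation, and Section \ref{sec:bound} gives the basic inequality on the Gaussian convex hull. In Section \ref{sec:criteria} we formulate the criteria and a general condition for their violation. Section \ref{sec:loss} contains the sharp thresholds and examples. Section \ref{sec:error} deals with errors, and Section \ref{sec:conclusions} with open points. The longer proofs are in the Appendices.

\section{Quantum non-Gaussianity}
\label{sec:qng}

For $M$ bosonic modes, the Gaussian convex hull $\G$ consists of the states
\begin{equation}\label{hull}
\varrho=\int d\mu(g)\,|g\rangle\langle g|,
\end{equation}
where $\mu$ is a probability measure on pure Gaussian states. It contains all mixed Gaussian states and is preserved by Gaussian channels. A state is quantum non-Gaussian if it lies outside $\G$. Our witnesses are bounded operators, so a violation also excludes the trace-norm closure of $\G$.

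We collect the quadratures $\hat x_j=\hat a_j+\hat a_j^\dagger$ and $\hat p_j=-i(\hat a_j-\hat a_j^\dagger)$ in a vector $\hat\rr$, so that the vacuum has covariance matrix $I$. The operator $D(\rr)$ displaces $\hat\rr$ by $\rr$. We write $|g_{V,\rr}\rangle$ for the pure Gaussian state with covariance $V$ and mean $\rr$, and $\gamma_K$ for the centered normal density with covariance $K$. A positive $2\times2$ matrix is the covariance of a Gaussian state iff its determinant is at least 1, with equality for pure states.

A Gaussian channel $\E$ acts on $\chi(\kk)=\Tr[\varrho\, e^{i\kk\cdot\hat\rr}]$, up to a displacement, as
\begin{equation}\label{channel}
\chi(\kk)\mapsto\chi(X^T\kk)\,e^{-\kk^TY\kk/2}.
\end{equation}
For one mode, complete positivity means $Y\geq0$ and $\sqrt{\det Y}\geq|1-\det X|$ \cite{Weedbrook}. The pure-loss channel $\E_\epsilon$ has $X=\sqrt{1-\epsilon}\,I$ and $Y=\epsilon I$.

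Let $p_n$ be the distribution of the total photon number $\hat n$. We denote its generating function and radius of convergence by
\begin{equation}
F(u)=\sum_{n\geq0}u^np_n,\qquad R=\Big(\limsup_n p_n^{1/n}\Big)^{-1}\geq1.
\end{equation}
The $s$-parametrized quasiprobability is
\begin{equation}\label{Qint}
Q_s[\varrho](\rr)=\int\frac{d\kk}{(2\pi)^{2M}}\,\chi(\kk)\,e^{s|\kk|^2/2-i\kk\cdot\rr},
\end{equation}
with $Q_0$ the Wigner function and $Q_{-1}$ the Husimi function. For $-1<s<0$ one has \cite{Cahill}
\begin{equation}\label{Qsum}
Q_s[\varrho](\rr)=\frac{F_{\rr}(-z)}{[2\pi(1-s)]^M},\qquad z=\frac{1+s}{1-s},
\end{equation}
where $F_{\rr}$ is the generating function of $D^\dagger(\rr)\varrho D(\rr)$.

\section{Bounding alternating sums on the Gaussian convex hull}
\label{sec:bound}

For $s>0$ we have $z>1$, and $F(-z)$ is proportional to the mean parity after the noiseless amplification $z^{\hat n/2}$. This operation preserves Gaussianity whenever its output is normalizable (see, e.g., Ref.~\cite{Gagatsos}), and in combination with loss it has been used to study Wigner-positive states \cite{Herstraeten}. One therefore expects $F(-z)>0$ on $\G$. The obstacle is that, for every $z>1$, the series diverges on sufficiently squeezed states.

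We remove this obstacle by truncating the series and adding a penalty on the next two terms. For $-1<s<1$ and an integer $N\geq1$, define
\begin{align}
\Delta_{s,N}[\varrho]={}&\sum_{n=0}^{N-1}(-z)^np_n\nonumber\\
&+18(N+1)^2\left(z^Np_N+z^{N+1}p_{N+1}\right).\label{witness}
\end{align}

\paragraph*{Theorem 1}
For any number of modes, all $s\in(-1,1)$ and all $N\geq1$, every $\varrho\in\G$ satisfies $\Delta_{s,N}[\varrho]\geq0$.

The proof is in Appendix \ref{app:bound}. It shows that, for a pure Gaussian state, the last two terms control either the whole head or the whole tail of the series. The penalty grows only polynomially in $N$, so it disappears as $N\to\infty$ on any state with $R>z$.

\section{Witnesses from quasiprobabilities with positive $s$}
\label{sec:criteria}

\subsection{QNG criteria}

As in Refs.~\cite{Genoni,Hughes}, the inequality can be tested on the state itself or after a Gaussian operation.

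\textbf{Criterion 1:} If $\Delta_{s,N}[\varrho]<0$ for some $s$ and $N$, then $\varrho\notin\G$.

\textbf{Criterion 2:} If $\Delta_{s,N}[U\varrho U^\dagger]<0$ for some $s$, $N$ and Gaussian unitary $U$, then $\varrho\notin\G$.

Unlike the criteria of Refs.~\cite{Genoni,Hughes}, these require no bound on the mean photon number. Only $p_0,\dots,p_{N+1}$ enter.

\subsection{Range of the criteria}

The useful values of $s$ are set by the tails of the state. We call a positive matrix $\Sigma$ an \emph{envelope} of $\varrho$ if, for every $\delta>0$,
\begin{equation}\label{envelope}
\sup_{\kk}\;e^{-\kk^T(\Sigma+\delta I)\kk/2}\,\Tr[\varrho\,e^{\kk\cdot\hat\rr}]<\infty.
\end{equation}
In words, the quadrature tails of $\varrho$ are no heavier than those of a Gaussian with covariance $\Sigma$. Any matrix larger than an envelope is again an envelope. By convention, $\sigma I$ with $\sigma=\infty$ is an envelope of every state. Envelopes are used only to predict when the criteria succeed. The validity of the criteria does not depend on them.

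\paragraph*{Lemma 1}
(a) Envelopes are unchanged by displacements. If $\Sigma$ is an envelope of $\varrho$, then $X\Sigma X^T+Y$ is an envelope of $\E(\varrho)$.

(b) For $\sigma\geq1$, $\sigma I$ is an envelope iff $R\geq(\sigma+1)/(\sigma-1)$.

(c) In that case, for all $-1<s<1/\sigma$, the integral (\ref{Qint}) converges absolutely and Eq.~(\ref{Qsum}) holds, with $z$ strictly inside the disc of convergence of $F_{\rr}$.

The proof is in Appendix \ref{app:envelope}. Part (c) makes positive values of $s$ available, and these can undo part of the noise of a channel.

\paragraph*{Theorem 2}
Let $\psi$ be a pure non-Gaussian state of $M$ modes and $\E$ a Gaussian channel with $X$ invertible. Suppose that $\E(\psi)$ has envelope $\sigma I$, with $1\leq\sigma\leq\infty$, and that
\begin{equation}\label{cond}
Y-I/\sigma<XVX^T
\end{equation}
for the covariance $V$ of some pure Gaussian state. Then there are $s$ and $\rr$ such that $\Delta_{s,N}[D^\dagger(\rr)\E(\psi)D(\rr)]<0$ for all sufficiently large $N$.

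\paragraph*{Proof}
Consider the probability density
\begin{equation}\label{HV}
H_V(\rr)=(4\pi)^{-M}|\langle g_{V,\rr}|\psi\rangle|^2,
\end{equation}
whose characteristic function is $\chi_\psi(\kk)e^{-\kk^TV\kk/2}$. Up to a symplectic change of variables, it is the Husimi function of a pure non-Gaussian state, so it has a zero \cite{Hudson,Soto,Lutkenhaus}. Indeed, a normalized Bargmann function without zeros is $e^{h(\zeta)}$ with $h$ entire and $\mathrm{Re}\,h\leq|\zeta|^2/2$, which forces $h$ to be at most quadratic.

By Eq.~(\ref{cond}) we can choose $-1<s<1/\sigma$ with $K=XVX^T-Y+sI>0$. Comparing Fourier transforms gives
\begin{equation}
\big(Q_s[\E(\psi)]*\gamma_K\big)(X\rr)=H_V(\rr)/|\det X|.
\end{equation}
By Lemma 1(c), $Q_s[\E(\psi)]$ is bounded, continuous and not identically zero. If it were nonnegative, the left side would be strictly positive everywhere. It is therefore negative at some point $\rr$. This step follows the argument of L\"utkenhaus and Barnett for the nonclassical depth of pure states \cite{Lutkenhaus}.

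By Lemma 1(c) again, $F_{\rr}(-z)<0$, and the terms $z^np_n$ of this series decay exponentially. Hence the witness converges to $F_{\rr}(-z)<0$ as $N\to\infty$. $\square$

\section{Sharp thresholds for states evolving in a lossy channel}
\label{sec:loss}

\subsection{Arbitrary pure states}

\paragraph*{Theorem 3}
Let $\psi$ be a pure non-Gaussian state of any number of modes, whose generating function has radius of convergence $R$. Then $\E_\epsilon(\psi)$ is quantum non-Gaussian whenever
\begin{equation}\label{main}
\epsilon<\min\{1,R/2\},
\end{equation}
and Criterion 2 detects it with $U$ a displacement.

\paragraph*{Proof}
By Lemma 1, the output has envelope $\sigma I$ with $\sigma=1+2(1-\epsilon)/(R-1)$. For $V=I$, condition (\ref{cond}) reads $2\epsilon-1<1/\sigma$. For $1<R<\infty$ and $\epsilon<1$, this is equivalent to $2\epsilon<R$. For $R=1$ it reads $\epsilon<1/2$, and for $R=\infty$ it reads $\epsilon<1$. $\square$

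The case $R=1$ reproduces the known range of Wigner negativity. Any exponential decay of $p_n$ gives a strictly larger range. If $\sum_n2^np_n<\infty$, QNG survives every loss short of total loss.

\subsection{Grid states}

We now show that Eq.~(\ref{main}) cannot be improved. Consider the single-mode comb of position eigenstates
\begin{equation}\label{comb}
|\Lambda\rangle=\sum_{j\in\mathbb Z}(-1)^j|x_j\rangle,\qquad x_j=(2j+1)\sqrt\pi.
\end{equation}
Its images $U|\Lambda\rangle$ under Gaussian unitaries include the Pauli eigenstates of the square and hexagonal GKP qubits, and the sensor (qunaught) state. For $\Sigma>0$ with $\det\Sigma>1$, let $\tau_\Sigma$ be the centered mixed Gaussian state with covariance $\Sigma$. We define the \emph{grid states}
\begin{equation}\label{grid}
|\psi_{\Sigma,U}\rangle\propto\tau_\Sigma^{1/2}\,U|\Lambda\rangle.
\end{equation}
For $\Sigma=(\coth\beta)I$ these are the usual finite-energy GKP states $e^{-\beta\hat n}U|\Lambda\rangle$.

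\paragraph*{Lemma 2}
For a grid state and any pure-state covariance $V$, the density (\ref{HV}) has the form
\begin{equation}\label{ridge}
H_V(\rr)=\gamma_{\Sigma+V}(\rr)\sum_{\qq}h_{\qq}(\bl_{\qq}\cdot\rr),
\end{equation}
where the sum is countable, $\bl_{\qq}\neq0$, and each $h_{\qq}$ is a continuous \emph{nonnegative} function of one variable. Grid states are non-Gaussian and have envelope $\Sigma$. For $\Sigma=(\coth\beta)I$ they have $R=e^{2\beta}$.

The proof is in Appendix \ref{app:grid}. Equation (\ref{ridge}) expresses $H_V$ as a mixture of Gaussians concentrated on lines. A noisy channel thickens these lines, and with enough noise each of them becomes the Wigner function of a Gaussian state. This happens exactly where Theorem 2 stops applying.

\paragraph*{Theorem 4}
Let $\Sigma>0$ be a $2\times2$ matrix with $\det\Sigma>1$, and let $\E$ be a single-mode Gaussian channel with $\eta=|\det X|>0$. Put $\Sigma'=X\Sigma X^T+Y$ and
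\begin{equation}\label{Gamma}
\Gamma=(1+\eta^2-\det Y)(\det\Sigma'-1)-\eta^2(\det\Sigma-1).
\end{equation}
(i) If $\Gamma>0$, Criterion 2 detects $\E(\psi)$ for every pure non-Gaussian state $\psi$ with envelope $\Sigma$.

(ii) If $\Gamma\leq0$, then $\E(\psi_{\Sigma,U})\in\G$ for every $U$.

The proof, which constructs the mixture in (ii), is in Appendix \ref{app:sharp}. Together with Lemma 2, it shows that $\E(\psi_{\Sigma,U})\in\G$ iff $\Gamma\leq0$, whatever the shape and position of the lattice. Thus no pure non-Gaussian state with a given envelope is more fragile than a grid state.

For pure loss, and $\Sigma$ with eigenvalues $\sigma_1,\sigma_2$, Eq.~(\ref{Gamma}) becomes
\begin{equation}\label{Gammaloss}
\Gamma=(1-\epsilon)^2\big[\sigma_1\sigma_2-1-2\epsilon(\sigma_1-1)(\sigma_2-1)\big].
\end{equation}
Setting $\sigma_1=\sigma_2=\coth\beta$ gives the following.

\paragraph*{Corollary 1}
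Let $|\psi\rangle\propto e^{-\beta\hat n}U|\Lambda\rangle$ with $\beta>0$, and let $\epsilon<1$. Then
\begin{equation}\label{gkp}
\E_\epsilon(\psi)\in\G\quad\Longleftrightarrow\quad\epsilon\geq\tfrac12e^{2\beta}.
\end{equation}

Hence Theorem 3 is sharp for every $1<R<2$. Appending vacuum modes shows that it is sharp for any $M$.

Letting $\beta\to0$, we find that for every $\epsilon>1/2$ some pure non-Gaussian state of finite energy is mapped into $\G$. At $\epsilon=1/2$ this cannot happen: the output Wigner function is a rescaled Husimi function and has a zero, whereas a mixture (\ref{hull}) has a strictly positive Wigner function. So $1/2$ is exactly the largest loss that the QNG of all pure states survives.

As an example, a GKP state with 10 dB of squeezing ($\tanh\beta=1/10$) is quantum non-Gaussian precisely for $\epsilon<11/18$. At $\epsilon=11/18$ it is a mixture of pure squeezed states with variances $9/2$ and $2/9$. GKP states with $\tanh\beta\geq1/3$, that is, with at most about 4.8 dB, remain quantum non-Gaussian for all $\epsilon<1$.

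For a phase-insensitive channel, $X=\sqrt\eta\,I$ and $Y=yI$, the condition for the same states to enter $\G$ is
\begin{equation}\label{thermal}
(y-\eta)(y+\eta\coth\beta)\geq1.
\end{equation}
This covers amplifiers, additive noise, and loss into a bath with $n_{\rm th}$ photons, for which $y=(1-\eta)(2n_{\rm th}+1)$.

Lossy GKP states have previously been analyzed through nonlinear squeezing \cite{Marek} and the quadrature coherence scale \cite{Hertz}. They are also routinely written as linear combinations of Gaussian functions \cite{Bourassa}. Those expansions have coefficients of both signs, and so do not establish membership in $\G$.

\subsection{Fock, PAC and PSS states}

Fock states, PAC states and finite superpositions of coherent states have $R=\infty$. By Theorem 3, those that are non-Gaussian are detected for all $\epsilon<1$. For a Fock state $|m\rangle$ with $m$ odd, no displacement is needed. Taking $N=m+1$,
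\begin{equation}
\Delta_{s,m+1}[\E_\epsilon(|m\rangle\langle m|)]=[\epsilon-(1-\epsilon)z]^m,
\end{equation}
which is negative for $s>2\epsilon-1$.

Strongly squeezed PSS states have $R<2$, but they are covered by the anisotropic result.

\paragraph*{Corollary 2}
If a pure non-Gaussian single-mode state has an envelope with an eigenvalue at most 1, then Criterion 2 detects it after any loss $\epsilon<1$. This holds whenever its Bargmann function is $e^{t\zeta^2/2}h(\zeta)$, with $|t|<1$ and $h$ entire of order less than 2.

\paragraph*{Proof}
Let $\sigma_2\leq1$, and enlarge $\sigma_1$ until $\sigma_1\sigma_2>1$. Then Eq.~(\ref{Gammaloss}) is positive. For the second statement, let $V$ be the covariance of the squeezed vacuum $e^{t\zeta^2/2}$. The Husimi function is at most $\gamma_{V+I}(\rr)e^{o(|\rr|^2)}$ at large $|\rr|$. By Eq.~(\ref{laplace}) below, $V$ is an envelope, and $\det V=1$. $\square$

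This class contains PSS states, squeezed cat states, and all pure non-Gaussian states of finite stellar rank \cite{Chabaud}. For PAC and PSS states, survival under all losses agrees with the numerical evidence of Ref.~\cite{Hughes}.

\section{Estimation of errors}
\label{sec:error}

The witness (\ref{witness}) is the mean of a function of $\hat n$ whose values lie in an interval of length
\begin{equation}
L=[18(N+1)^2+1]\max\{1,z\}^{N+1}.
\end{equation}
A value $\Delta_{s,N}[\varrho]=-\delta<0$ therefore implies $\frac12\|\varrho-\varrho_G\|_1\geq\delta/L$ for all $\varrho_G\in\G$. By Hoeffding's inequality \cite{Hoeffding}, $k$ independent measurements on a state in $\G$ give a sample mean below $-\delta$ with probability at most $e^{-2k\delta^2/L^2}$. Detector inefficiency is an additional loss channel and cannot produce a false violation.

The truncation error is also explicit. For $z<\lambda<R$,
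\begin{equation}
|\Delta_{s,N}-F(-z)|\leq[18(N+1)^2+1]\,F(\lambda)\,(z/\lambda)^N.
\end{equation}
Near a threshold, $z$ approaches the radius of convergence of the measured state, and the required $N$ and $k$ can be very large. The optimality proved above concerns the range of loss and not the number of measurements.

\section{Conclusions}
\label{sec:conclusions}

Truncated quasiprobabilities with positive $s$ give QNG witnesses that are valid for any energy and any number of modes. They detect every pure non-Gaussian state for $\epsilon<\min\{1,R/2\}$. Finite-energy GKP stabilizer states become Gaussian mixtures exactly at $\epsilon=R/2$, so no criterion of any kind offers a better guarantee in terms of $R$. For one mode, the same matching of detection and decomposition holds for every envelope with $\det\Sigma>1$ and every Gaussian channel with invertible $X$.

Other states with the same envelope may stay quantum non-Gaussian beyond this threshold, and we do not claim that the criteria are complete for them. Exact thresholds for GKP magic states, and the smallest admissible penalty in Eq.~(\ref{witness}), are left open.

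\appendix

\section{Proof of the bound on the Gaussian convex hull}
\label{app:bound}

By linearity it suffices to prove Theorem 1 for a pure Gaussian state $|g\rangle$. The vacuum gives $\Delta_{s,N}=1$, so we exclude it.

A passive unitary leaves $p_n$ unchanged. By the Takagi factorization, we may use one to bring the Bargmann function to a multiple of $\exp\sum_j(t_j\zeta_j^2/2+b_j\zeta_j)$, with $0\leq t_j<1$. The operator $u^{\hat n/2}$ replaces $(t_j,b_j)$ by $(ut_j,\sqrt u\,b_j)$. A Gaussian integral then gives
\begin{align}
F(u)=p_0\prod_j&\frac{1}{\sqrt{1-t_j^2u^2}}\nonumber\\
&\times\exp\left[\frac{u(\mathrm{Re}\,b_j)^2}{1-t_ju}+\frac{u(\mathrm{Im}\,b_j)^2}{1+t_ju}\right],\label{Fgauss}
\end{align}
with $p_0>0$ and radius of convergence $R_g=1/\max_jt_j\in(1,\infty]$. In particular, $F(-u)>0$ for $0<u<R_g$.

\paragraph*{Lemma 3}
If a pure Gaussian state has $P\equiv\sum_{n\leq N}p_n=2/3$ for some $N\geq1$, then
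\begin{equation}\label{local}
p_N+p_{N+1}\geq\frac{1}{27(N+1)^2}.
\end{equation}

\paragraph*{Proof}
We use the standard argument that bounds the flow across a cut by a spectral gap. Let $\nu_j=t_j^2/(1-t_j^2)$ and $\nu=\sum_j\nu_j$. The operators
\begin{equation}
\hat A_j=\sqrt{1+\nu_j}\,(\hat a_j-b_j)-\sqrt{\nu_j}\,\hat a_j^\dagger
\end{equation}
are canonical annihilation operators whose unique vacuum is $|g\rangle$. Hence $\sum_j\hat A_j^\dagger\hat A_j\geq1-|g\rangle\langle g|$. With $\Pi$ the projector on $\hat n\leq N$, this gives
\begin{equation}
\sum_j\|\hat A_j\Pi|g\rangle\|^2\geq P-P^2.
\end{equation}
Let $|g_n\rangle$ be the $n$-photon component of $|g\rangle$. Since $\hat A_j|g\rangle=0$,
\begin{align}
\hat A_j\Pi|g\rangle&=[\hat A_j,\Pi]|g\rangle\nonumber\\
&=-\sqrt{1+\nu_j}\,\hat a_j|g_{N+1}\rangle-\sqrt{\nu_j}\,\hat a_j^\dagger|g_N\rangle.
\end{align}
The two terms are orthogonal. Using $\nu_j\leq\nu$, $\sum_j\|\hat a_j|g_n\rangle\|^2=np_n$ and $\|\hat a_j^\dagger|g_n\rangle\|^2=\|\hat a_j|g_n\rangle\|^2+p_n$, we obtain
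\begin{equation}\label{cheeger}
P(1-P)\leq(N+1)\big[(1+\nu)p_{N+1}+\nu p_N\big].
\end{equation}

It remains to bound $\nu$. The exponent in Eq.~(\ref{Fgauss}) is nondecreasing on $0\leq u\leq1$, and $F(1)=1$. Therefore
\begin{align}
u^NP\leq F(u)&\leq\prod_j[1+\nu_j(1-u^2)]^{-1/2}\nonumber\\
&\leq[1+\nu(1-u^2)]^{-1/2}.
\end{align}
Taking $u^2=N/(N+1)$ yields $P^2[1+\nu/(N+1)]<e$. For $P=2/3$ this implies
\begin{equation}
1+\nu<1+(9e/4-1)(N+1)<6(N+1).
\end{equation}
Inserting this in Eq.~(\ref{cheeger}) proves Eq.~(\ref{local}). $\square$

\paragraph*{Proof of Theorem 1}
For $0<u<R_g$, the normalized vector $u^{\hat n/2}|g\rangle$ is a pure Gaussian state with distribution $\pi_n=u^np_n/F(u)$. The sum $\sum_{n\leq N}\pi_n$ is continuous in $u$. By Eq.~(\ref{Fgauss}) it tends to 1 as $u\to0$ and to 0 as $u\to R_g$. Fix $u$ so that it equals $2/3$. Then Lemma 3 applies to $\pi_n$. Write
\begin{equation}
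\omega=z^Np_N+z^{N+1}p_{N+1},
\end{equation}
and note that $z^np_n=(z/u)^nF(u)\pi_n$.

Suppose first that $z\geq u$. Then
\begin{align}
\sum_{n<N}z^np_n&\leq\tfrac23(z/u)^NF(u),\\
\omega&\geq(z/u)^NF(u)(\pi_N+\pi_{N+1}).
\end{align}
By Lemma 3, $\sum_{n<N}z^np_n\leq18(N+1)^2\omega$, and so $\Delta_{s,N}\geq0$.

Suppose instead that $z<u$. Then
\begin{align}
\sum_{n>N+1}z^np_n&\leq\tfrac13(z/u)^{N+1}F(u),\\
\omega&\geq(z/u)^{N+1}F(u)(\pi_N+\pi_{N+1}),
\end{align}
so this tail is at most $9(N+1)^2\omega$. Since $z<R_g$,
\begin{align}
0<F(-z)&\leq\sum_{n<N}(-z)^np_n+[1+9(N+1)^2]\,\omega\nonumber\\
&\leq\Delta_{s,N}.
\end{align}
This completes the proof. $\square$

\section{Properties of envelopes}
\label{app:envelope}

Here we prove Lemma 1.

(a) A displacement multiplies $\Tr[\varrho e^{\kk\cdot\hat\rr}]$ by the exponential of a linear function of $\kk$, which is absorbed by $\delta$ in Eq.~(\ref{envelope}). By Eq.~(\ref{channel}), the output quadrature $\kk\cdot\hat\rr$ is distributed as the input quadrature $(X^T\kk)\cdot\hat\rr$ plus an independent centered normal variable of variance $\kk^TY\kk$. The claim follows by taking Laplace transforms.

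(b) The Husimi function is a probability density, and the same reasoning gives
\begin{equation}\label{laplace}
\int d\rr\,Q_{-1}(\rr)\,e^{\kk\cdot\rr}=e^{|\kk|^2/2}\,\Tr[\varrho\,e^{\kk\cdot\hat\rr}].
\end{equation}
For $\sigma'>1$ and $\lambda=(\sigma'+1)/(\sigma'-1)$ we also have
\begin{equation}\label{antinormal}
F(\lambda)=\lambda^{-M}\int d\rr\,Q_{-1}(\rr)\,e^{|\rr|^2/[2(\sigma'+1)]},
\end{equation}
where both sides may be infinite. To see this, average over the phases, which leaves only the Fock-diagonal part of $\varrho$, and integrate term by term.

Suppose that $F(\lambda)<\infty$. The inequality
\begin{equation}
\kk\cdot\rr\leq\frac{(\sigma'+1)|\kk|^2}{2}+\frac{|\rr|^2}{2(\sigma'+1)}
\end{equation}
gives $\Tr[\varrho e^{\kk\cdot\hat\rr}]\leq\lambda^MF(\lambda)e^{\sigma'|\kk|^2/2}$. Conversely, Eqs.~(\ref{laplace}) and (\ref{antinormal}) give
\begin{equation}
F(\lambda)\propto\int d\kk\;e^{-\sigma'|\kk|^2/2}\,\Tr[\varrho\,e^{\kk\cdot\hat\rr}],
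\end{equation}
which is finite if $\sigma I$ is an envelope and $\sigma'>\sigma$. Letting $\sigma'$ decrease to $\sigma$ proves (b).

(c) For $\sigma=\infty$ the claim is Eq.~(\ref{Qsum}). Otherwise take $\sigma'>\sigma$ and $\lambda$ as above. The operator $\tilde\varrho=\lambda^{\hat n/2}\varrho\lambda^{\hat n/2}$ is trace class, and
\begin{equation}
\chi(\kk)=\Tr[\tilde\varrho\,O_{\kk}],\qquad O_{\kk}=\lambda^{-\hat n/2}e^{i\kk\cdot\hat\rr}\lambda^{-\hat n/2}.
\end{equation}
The quantity $\Tr[O_{\kk}^\dagger O_{\kk}]$ is proportional to the overlap of two thermal states of covariance $\sigma'I$ at distance $2|\kk|$, and hence to $e^{-|\kk|^2/\sigma'}$. The Cauchy-Schwarz inequality gives
\begin{equation}
|\chi(\kk)|\leq\mathrm{const}\cdot e^{-|\kk|^2/(2\sigma')}.
\end{equation}
Thus the integral (\ref{Qint}) converges absolutely and is analytic in $s$ for $s<1/\sigma$.

By (a) and (b), the radius of convergence of $F_{\rr}$ is at least $(\sigma+1)/(\sigma-1)$, which exceeds $z$ for $-1<s<1/\sigma$. Both sides of Eq.~(\ref{Qsum}) are therefore analytic on this interval. They agree for $s<0$, so they agree throughout. $\square$

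\section{Husimi functions of grid states}
\label{app:grid}

We first treat the ideal comb. Let $T_{mn}=e^{i\sqrt\pi(n\hat x-m\hat p)}$, which acts on wave functions as
\begin{equation}
(T_{mn}\phi)(x)=(-1)^{mn}e^{i\sqrt\pi nx}\phi(x-2\sqrt\pi m).
\end{equation}
Poisson summation gives $\sum_n(-1)^ne^{i\sqrt\pi nx}=2\sqrt\pi\sum_j\delta(x-x_j)$. For a Schwartz function $\phi$ we thus obtain the familiar stabilizer expansion
\begin{align}
&\sum_{m,n}(-1)^{m+n+mn}\langle\phi|T_{mn}|\phi\rangle\nonumber\\
&\quad=2\sqrt\pi\sum_{m,j}(-1)^m\phi^*(x_j)\phi(x_{j-m})\nonumber\\
&\quad=2\sqrt\pi\,|\langle\Lambda|\phi\rangle|^2.\label{poisson}
\end{align}
For $\phi=g_{W,\dd}$, with $W$ any pure-state covariance, we have $\langle T_{mn}\rangle=e^{i\kk\cdot\dd-\kk^TW\kk/2}$ with $\kk=\sqrt\pi(n,-m)$. The sum then converges absolutely.

Let $\qq$ run over the primitive vectors of the lattice $\sqrt\pi\,\mathbb Z^2$, one from each pair $\pm\qq$. Every nonzero lattice vector is uniquely $j\qq$ with $j\in\mathbb Z\setminus\{0\}$. For coprime $m,n$ the integer $m+n+mn$ is odd, so the sign of the term $j\qq$ in Eq.~(\ref{poisson}) is $(-1)^j$. Grouping the terms by direction,
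\begin{equation}\label{grouped}
2\sqrt\pi\,|\langle\Lambda|g_{W,\dd}\rangle|^2=1+\sum_{\qq}\big[\vartheta(\qq\cdot\dd,w_{\qq})-1\big],
\end{equation}
where $w_{\qq}=e^{-\qq^TW\qq/2}\in(0,1)$ and
\begin{align}
\vartheta(\theta,w)&=\sum_{j\in\mathbb Z}(-1)^jw^{j^2}e^{ij\theta}\nonumber\\
&=\prod_{l\geq1}(1-w^{2l})(1-2w^{2l-1}\cos\theta+w^{4l-2}).
\end{align}
The last equality is Jacobi's triple product \cite{Whittaker}. Every factor is positive and is smallest at $\theta=0$, so $\vartheta(\theta,w)\geq\vartheta(0,w)$.

The comb is odd and $g_{W,0}$ is even. Hence Eq.~(\ref{grouped}) vanishes at $\dd=0$, a lattice identity that goes back to Perelomov \cite{Perelomov}. Subtracting this value gives
\begin{equation}\label{key}
2\sqrt\pi\,|\langle\Lambda|g_{W,\dd}\rangle|^2=\sum_{\qq}\big[\vartheta(\qq\cdot\dd,w_{\qq})-\vartheta(0,w_{\qq})\big],
\end{equation}
in which every term is nonnegative. The sum is continuous and periodic in $\dd$, has a zero, and is not identically zero.

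\paragraph*{Proof of Lemma 2}
The operator $\tau_\Sigma^{1/2}$ maps $L^2$ continuously into the Schwartz space, so Eq.~(\ref{grid}) defines a normalizable vector.

We claim that
\begin{equation}\label{filter}
\tau_\Sigma^{1/2}|g_{V,\rr}\rangle=c(\rr)\,|g_{V',J\rr}\rangle,
\end{equation}
with a covariance $V'$ and an invertible real matrix $J$ that do not depend on $\rr$. After conjugation by a squeezing unitary, we may take $\tau_\Sigma^{1/2}\propto\kappa^{\hat n/2}$ with $0<\kappa<1$. The Bargmann function of $g_{V,\rr}$ is proportional to $e^{t\zeta^2/2+b\zeta}$. Here $t$ is fixed by $V$, $|t|<1$, and $b=\alpha-t\alpha^*$ with $\alpha=(x+ip)/2$, so $\rr\mapsto b$ is a real-linear bijection. The operator $\kappa^{\hat n/2}$ maps $(t,b)$ to $(\kappa t,\sqrt\kappa\,b)$, which proves the claim. Taking norms,
\begin{equation}
|c(\rr)|^2=\langle g_{V,\rr}|\tau_\Sigma|g_{V,\rr}\rangle=4\pi\gamma_{\Sigma+V}(\rr).
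\end{equation}

Up to a phase, $U^\dagger|g_{V',J\rr}\rangle=|g_{W,\dd(\rr)}\rangle$, with $W$ fixed and $\dd(\rr)$ an invertible affine function. Therefore
\begin{equation}
H_V(\rr)\propto\gamma_{\Sigma+V}(\rr)\,|\langle\Lambda|g_{W,\dd(\rr)}\rangle|^2,
\end{equation}
and Eq.~(\ref{key}) gives Eq.~(\ref{ridge}).

Now set $V=I$. The Husimi function has a zero, so the state is non-Gaussian. It is bounded by a multiple of $\gamma_{\Sigma+I}$, so $\Sigma$ is an envelope by Eq.~(\ref{laplace}). For $\Sigma=(\coth\beta)I$, the integral (\ref{antinormal}) is finite iff $\sigma'>\coth\beta$, because the remaining factor is periodic and nonzero. This gives $R=e^{2\beta}$. $\square$

\section{Proof of the sharp threshold}
\label{app:sharp}

Here we prove Theorem 4. Following $\E$ by a squeezing unitary changes neither $\Gamma$, nor membership in $\G$, nor detection by Criterion 2. We may thus assume $\Sigma'=\sigma I$.

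For $2\times2$ matrices $A,B\geq0$, Minkowski's inequality states that $\sqrt{\det(A+B)}\geq\sqrt{\det A}+\sqrt{\det B}$. Together with complete positivity, it gives
\begin{equation}\label{sigmabig}
\sigma\geq\eta\sqrt{\det\Sigma}+\sqrt{\det Y}>\eta+|1-\eta|\geq1.
\end{equation}
Let $Z=Y-I/\sigma$. From
\begin{align}
\eta^2\det\Sigma&=\det(\sigma I-Y)=\sigma^2-\sigma\,\mathrm{tr}\,Y+\det Y,\\
\sigma^2\det Z&=\sigma^2\det Y-\sigma\,\mathrm{tr}\,Y+1,
\end{align}
we eliminate $\mathrm{tr}\,Y$ and find
\begin{equation}\label{GZ}
\Gamma=\sigma^2(\eta^2-\det Z).
\end{equation}
As $V$ ranges over the pure-state covariances, $XVX^T$ ranges over all positive matrices of determinant $\eta^2$.

(i) Let $\Gamma>0$, so that $\det Z<\eta^2$. If $Z>0$, choose $XVX^T=\eta Z/\sqrt{\det Z}$. Otherwise the first eigenvalue of $Z$, say, is nonpositive, and we choose $XVX^T=\mathrm{diag}(\delta,\eta^2/\delta)$ in the eigenbasis of $Z$, with $\delta>0$ small. In both cases $Z<XVX^T$. By Lemma 1(a) the output has envelope $\sigma I$, so Theorem 2 applies.

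(ii) Let $\Gamma\leq0$, so that $\det Z\geq\eta^2$ and $Z$ is definite. If $Z<0$, Minkowski's inequality applied to $I/\sigma=Y+(-Z)$ would give $1/\sigma\geq|1-\eta|+\eta\geq1$, contradicting Eq.~(\ref{sigmabig}). Hence $Z>0$. Choose $V$ with $XVX^T=\eta Z/\sqrt{\det Z}\leq Z$, and set
\begin{align}
A&=Y-XVX^T\geq I/\sigma,\\
B&=X(\Sigma+V)X^T=\sigma I-A>0.
\end{align}
By Eq.~(\ref{channel}), the output has the characteristic function of the random vector $X\boldsymbol\xi+\boldsymbol\xi'$, where $\boldsymbol\xi$ and $\boldsymbol\xi'$ are independent with densities $H_V$ and $\gamma_A$.

By Lemma 2, the density of $X\boldsymbol\xi$ is a countable sum of terms $\gamma_B(\rr)h(\bl\cdot\rr)$, with $h\geq0$ and $\bl\neq0$. In each term, condition on the value of $\bl\cdot\rr$. The factor $h$ affects only the weight of that value. The conditional distribution is that of $\gamma_B$, namely a normal distribution on a line, with covariance
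\begin{equation}
B-\frac{B\bl\bl^TB}{\bl^TB\bl}=\frac{\uu\uu^T}{\uu^TB^{-1}\uu},
\end{equation}
where $\uu\neq0$ is orthogonal to $\bl$. Adding $\boldsymbol\xi'$, the output Wigner function is a probabilistic mixture of normal densities with covariances
\begin{equation}
V_{\uu}=A+\frac{\uu\uu^T}{\uu^TB^{-1}\uu}.
\end{equation}

Let $a_1\leq a_2$ be the eigenvalues of $A$. Since $B=\sigma I-A$, we have $A^{-1}\geq(\sigma/a_2-1)B^{-1}$. Therefore
\begin{equation}
\det V_{\uu}=a_1a_2\left(1+\frac{\uu^TA^{-1}\uu}{\uu^TB^{-1}\uu}\right)\geq a_1\sigma\geq1.
\end{equation}
Every component is thus the Wigner function of a Gaussian state, and $\E(\psi_{\Sigma,U})\in\G$. $\square$

When $\Gamma=0$ we have $A=I/\sigma$, and all components are pure, with variances $\sigma$ and $1/\sigma$. For a phase-insensitive channel and $\Sigma=(\coth\beta)I$, we have $\sigma=y+\eta\coth\beta$ and $Z=(y-1/\sigma)I$. The argument above shows that $\Gamma\leq0$ iff $y-1/\sigma\geq\eta$, which is Eq.~(\ref{thermal}).

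\begin{thebibliography}{99}
\bibitem{Hudson} R. L. Hudson, Rep. Math. Phys. {\bf 6}, 249 (1974).
\bibitem{Soto} F. Soto and P. Claverie, J. Math. Phys. {\bf 24}, 97 (1983).
\bibitem{Lutkenhaus} N. L\"utkenhaus and S. M. Barnett, Phys. Rev. A {\bf 51}, 3340 (1995).
\bibitem{Nugmanov} B. Nugmanov, N. Zunikov and F. Ya. Khalili, arXiv:2201.03257.
\bibitem{Filip} R. Filip and L. Mi\v{s}ta, Jr., Phys. Rev. Lett. {\bf 106}, 200401 (2011).
\bibitem{Genoni} M. G. Genoni, M. L. Palma, T. Tufarelli, S. Olivares, M. S. Kim and M. G. A. Paris, Phys. Rev. A {\bf 87}, 062104 (2013).
\bibitem{Hughes} C. Hughes, M. G. Genoni, T. Tufarelli, M. G. A. Paris and M. S. Kim, Phys. Rev. A {\bf 90}, 013810 (2014); arXiv:1403.6264.
\bibitem{Straka18} I. Straka \emph{et al.}, npj Quantum Inf. {\bf 4}, 4 (2018).
\bibitem{Fiurasek} J. Fiur\'a\v{s}ek, L. Lachman and R. Filip, arXiv:2107.09380.
\bibitem{Kuhn} B. K\"uhn and W. Vogel, arXiv:1803.03133.
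\bibitem{Park} J. Park, J. Lee and H. Nha, arXiv:2005.05739.
\bibitem{Hahn} O. Hahn \emph{et al.}, arXiv:2610.40827.
\bibitem{Racz} \'E. R\'acz, L. Ruppert and R. Filip, arXiv:2509.20492.
\bibitem{Dai} H. Dai, M. G. A. Paris and Y. Zhang, arXiv:2608.03755.
\bibitem{Straka14} I. Straka \emph{et al.}, Phys. Rev. Lett. {\bf 113}, 223603 (2014).
\bibitem{GKP} D. Gottesman, A. Kitaev and J. Preskill, Phys. Rev. A {\bf 64}, 012310 (2001).
\bibitem{Weedbrook} C. Weedbrook \emph{et al.}, Rev. Mod. Phys. {\bf 84}, 621 (2012).
\bibitem{Cahill} K. E. Cahill and R. J. Glauber, Phys. Rev. {\bf 177}, 1857 (1969); {\bf 177}, 1882 (1969).
\bibitem{Gagatsos} C. N. Gagatsos, J. Fiur\'a\v{s}ek, A. Zavatta, M. Bellini and N. J. Cerf, Phys. Rev. A {\bf 89}, 062311 (2014).
\bibitem{Herstraeten} Z. Van Herstraeten, J. Davis, N. C. Dias, J. N. Prata, N. J. Cerf and U. Chabaud, arXiv:2512.14831.
\bibitem{Marek} P. Marek, arXiv:2405.12406.
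\bibitem{Hertz} A. Hertz, A. Z. Goldberg and K. Heshami, arXiv:2402.04404.
\bibitem{Bourassa} J. E. Bourassa \emph{et al.}, PRX Quantum {\bf 2}, 040315 (2021).
\bibitem{Chabaud} U. Chabaud, D. Markham and F. Grosshans, Phys. Rev. Lett. {\bf 124}, 063605 (2020).
\bibitem{Hoeffding} W. Hoeffding, J. Am. Stat. Assoc. {\bf 58}, 13 (1963).
\bibitem{Whittaker} E. T. Whittaker and G. N. Watson, \emph{A Course of Modern Analysis}, 4th ed. (Cambridge University Press, 1927), Sec. 21.3.
\bibitem{Perelomov} A. M. Perelomov, Theor. Math. Phys. {\bf 6}, 156 (1971).
\end{thebibliography}

\end{document}
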